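\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Elliptic Hamilton-Jacobi systems: singular solutions\\ and upper estimates by an elementary method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note concerns the system $-\Delta u_1=|\nabla u_2|^p$,
$-\Delta u_2=|\nabla u_1|^q$ in dimension $N\ge3$, with $pq>1$. We give short
proofs of the two main theorems of Bidaut-V\'eron and Garc\'ia-Huidobro: the
description of the nonnegative radial singular solutions, and the Liouville
theorem and upper estimates for nonradial supersolutions. Both the a priori
bound and the classification come from differentiating a product. No
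Hardy-H\'enon equation, linearization or invariant manifold is needed. We obtain
the exact ranges of existence, which correct the original radial statement.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the system
\begin{equation}\label{sys}
\left\{
\begin{array}{l}
-\Delta u_1=|\nabla u_2|^p,\\
-\Delta u_2=|\nabla u_1|^q,
\end{array}
\right.
\end{equation}
in an open subset of $\mathbb R^N$, under the standing assumptions
\[
N\ge3,\qquad p\ge q>0,\qquad pq>1,
\]
which force $p>1$. Solutions are of class $C^2$, and a \emph{supersolution} is a
$C^2$ pair satisfying (\ref{sys}) with $\ge$ in place of $=$. A solution is
\emph{global} if it is defined in $\mathbb R^N\setminus\{0\}$. We write $r=|x|$.

Nonexistence theorems for systems with gradient source terms were proved in
\cite{Fi}. For (\ref{sys}) itself, singular solutions in perturbed balls were
built in \cite{CoRa}, and the problem with forcing terms was treated in
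\cite{AtBeLa}. The systematic study is due to Bidaut-V\'eron and
Garc\'ia-Huidobro \cite{BG}. They turn the radial system into a quasilinear
Hardy-H\'enon equation in a noninteger dimension and, following \cite{BiGi}, into
a quadratic system with four fixed points. They then analyse its phase plane in
each region of the parameters, using known a priori estimates, linearization at
the fixed points, and centre manifolds in the limit cases. The later work
\cite{BiCh} on Hardy-H\'enon equations with absorption also relies on phase planes.

Our aim is to prove Theorems 1.1 and 1.2 of \cite{BG} directly. No result of these
papers is used. Beyond calculus, we need the Cauchy-Lipschitz theorem with
continuous dependence, Ascoli's theorem, and the mean value inequality. We do not
reprove the other results of \cite{BG}, such as its catalogue of solutions of the
Hardy-H\'enon equations.\medskip

In \textbf{Section \ref{exp}} we reduce the radial problem to a first order
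system. The relevant exponents are
\[
\lambda_1=\frac{p+1}{pq-1},\qquad \lambda_2=\frac{q+1}{pq-1},\qquad
\alpha_i=N-1-\lambda_i,
\]
\[
q_1=\frac{N}{(N-1)p-1},\qquad q_2=\frac{N+p}{(N-1)p},\qquad
q_3=\frac{2}{p-1},\qquad q_4=\frac{p+2}{p}.
\]
One has $\lambda_1\ge\lambda_2$, $\alpha_1\le\alpha_2$, and
\begin{equation}\label{equiv}
q>q_2\iff\alpha_1>0,\qquad q<q_3\iff\lambda_2>1,\qquad q>q_4\iff\lambda_1<1.
\end{equation}
For $q>q_2$, put $a_1=(\alpha_1\alpha_2^p)^{\frac1{pq-1}}$ and
$a_2=(\alpha_1^q\alpha_2)^{\frac1{pq-1}}$. Then (\ref{sys}) has the particular
solution
\[
u_i^*=\frac{a_i}{\lambda_i-1}\,r^{1-\lambda_i}\quad\text{if }\lambda_i\ne1,
\qquad u_i^*=-a_i\ln r\quad\text{if }\lambda_i=1.
\]

In \textbf{Section \ref{est}} we prove one a priori bound, valid for all signs,
which serves for both theorems.\medskip

\textbf{Section \ref{aut}} contains the main point: \emph{a nonnegative global
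radial solution is determined, up to additive constants, by the value of one of
$u_1',u_2'$ at one radius}. Comparing a solution with its rescalings then gives
the classification, for all $q>q_2$ at once.\medskip

In \textbf{Section \ref{rad}} we deduce the first theorem.

\begin{theorem}\label{main}
(1) Local solutions. Let $C_1,C_2\ge0$, not both zero. There exist $r_0>0$ and a
nonnegative radial solution of (\ref{sys}) in $B_{r_0}\setminus\{0\}$ such that
\begin{equation}\label{dirac}
\left\{
\begin{array}{l}
-\Delta u_1=|\nabla u_2|^p+C_1\delta_0,\\
-\Delta u_2=|\nabla u_1|^q+C_2\delta_0,
\end{array}
\right.\qquad\text{in }\mathcal D'(B_{r_0}),
\end{equation}
if and only if either $C_2>0$ and $p<\frac N{N-1}$, or $C_2=0$ and $q<q_2$.
\medskip

(2) Global solutions. Nonconstant nonnegative global radial solutions exist if
and only if
\begin{equation}\label{range}
q>\max\Big(q_2,\frac2{N-1}\Big).
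\end{equation}
Up to additive constants, they are then exactly the following:

$\bullet$ the solution $(u_1^*,u_2^*)$, when $q<q_3$;

$\bullet$ for each $c_1>0$, one solution such that, as $r\to\infty$,
\begin{equation}\label{infty}
u_1\sim c_1r^{2-N},\qquad
u_2\sim c_2\left\{
\begin{array}{ll}
r^{2-(N-1)q}&\text{if }q<\frac N{N-1},\\[2pt]
r^{2-N}\ln r&\text{if }q=\frac N{N-1},\\[2pt]
r^{2-N}&\text{if }q>\frac N{N-1},
\end{array}
\right.
\end{equation}
where $c_2>0$ is determined by $c_1$. As $r\to0$, this solution satisfies
\begin{equation}\label{zero}
u_i\sim u_i^*\quad\text{if }\lambda_i\ge1;\qquad
u_i(0)<\infty\ \text{ and }\ u_i-u_i(0)\sim u_i^*\quad\text{if }\lambda_i<1.
\end{equation}

Condition (\ref{range}) holds for $q_2<q<q_3$, where both components tend to
infinity at $0$. It also holds for $q>q_4$, where both are bounded and have a
cusp at $0$.
\end{theorem}

This is \cite[Theorem 1.1]{BG} in a sharp form. It differs from the wording of the
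arXiv version, to which all our references are made, at three points where that
wording needs correction.

$\bullet$ The case $C_1=0<C_2$ is announced there for $q<q_1$. This inequality is
automatic if $p<\frac N{N-1}$. It can also hold with $p\ge\frac N{N-1}$, for
instance if $N=3$, $p=2$, $q=\frac34$, and then there is no such solution, in
agreement with \cite[Theorem 5.9]{BG}.

$\bullet$ Global solutions are listed there for $q_2<q<q_3$ and for $q>q_4$, and
all others are excluded. In these two ranges the list is indeed complete, once the
logarithmic case of (\ref{infty}) is added. But solutions also exist for
$q_3\le q\le q_4$ whenever (\ref{range}) holds. An explicit one is
$u_1=u_2=\ln(1+r^{2-N})$ for $p=q=2$.

$\bullet$ For $q>q_4$, the functions which behave like $|u_i^*|$ at $0$ and have
positive limits at infinity are $u_i(0)-u_i$, as in \cite[Theorem 5.15]{BG}. The
$u_i$ themselves decrease.\medskip

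In \textbf{Section \ref{nonrad}} we obtain the second theorem. Let $\overline u(r)$
be the mean of $u$ on the sphere $|x|=r$, and set
\[
\Phi_i(r)=\max(1,r^{1-\lambda_i})\quad\text{if }\lambda_i\ne1,\qquad
\Phi_i(r)=|\ln r|\quad\text{if }\lambda_i=1.
\]

\begin{theorem}\label{second}
Assume in addition that $q\ge1$.

(i) If $(N-1)pq\le N+p$, that is $q\le q_2$, every supersolution of (\ref{sys}) in
$\mathbb R^N$ is constant.

(ii) Let $(u_1,u_2)$ be a supersolution, of any sign, in $B_{r_0}\setminus\{0\}$
(resp.\ in $\mathbb R^N\setminus\overline{B_{r_0}}$). Then, with $C$ depending on
$(u_1,u_2)$,
\[
|\overline{u_i}(r)|\le C\Phi_i(r)\qquad\text{for small (resp.\ large) }r,\quad i=1,2.
\]

(iii) If moreover $u_i\le0$, then $|u_i(x)|\le C\Phi_i(|x|)$ for small
(resp.\ large) $|x|$.
\end{theorem}

This contains \cite[Theorem 1.2]{BG}, where (i) is stated for $q<q_2$, and (iii) is
written for $(-u_1,-u_2)$, a subsolution of the system with absorption.\medskip

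\textbf{Section \ref{ext}} gives two complements. One of them shows what remains
true when $q<q_1$ and $p\ge\frac N{N-1}$.\medskip

Several ingredients are borrowed. The first order system (\ref{W}), and the use of
spherical means and subharmonicity in Section \ref{nonrad}, come from \cite{BG}.
Lemma \ref{bound} is a local form of \cite[Proposition 3.5]{BG}, which is proved
there by separating the signs and quoting a bootstrap lemma. The variables of
Section \ref{aut} appear in \cite[Remark 3.12]{BG}, where they are set aside in
favour of the quadratic system. Differentiating $fg$ when $f'\ge g^p$, $g'\ge f^q$
is a classical device in blow-up problems. Identity (\ref{D}) is a first order
version of the usual uniqueness argument for equations with monotone absorption.
Invariant rectangles, monotone iteration, and the construction of a connecting
orbit as a limit are standard for cooperative systems; see \cite{DaHe,Sm}. Our
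contribution is the symmetrization which removes the signs in Lemma \ref{bound},
and the observation that these elementary tools suffice.

\section{Exponents and reduction to the first order}\label{exp}

For a radial pair, set $w_i=-r^{N-1}u_i'$. Then (\ref{sys}) reads
\begin{equation}\label{W}
rw_1'=r^{b_1}|w_2|^p,\qquad rw_2'=r^{b_2}|w_1|^q,
\end{equation}
where
\[
b_1=N-(N-1)p\ \le\ b_2=N-(N-1)q.
\]
A supersolution of (\ref{W}) is a $C^1$ pair satisfying it with $\ge$. Its
components are nondecreasing. From $p\lambda_2=\lambda_1+1$ and
$q\lambda_1=\lambda_2+1$ we get
\begin{equation}\label{rel}
\alpha_1=b_1+p\alpha_2,\qquad \alpha_2=b_2+q\alpha_1.
\end{equation}
Hence solutions and supersolutions are preserved by the scaling
\begin{equation}\label{scal}
w_i(r)\longmapsto \ell^{-\alpha_i}w_i(\ell r),\qquad \ell>0.
\end{equation}

If a radial solution is nonnegative on $(0,r_0)$, then $w_1,w_2\ge0$ there.
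Indeed, $w_i(\rho)<0$ would give $u_i'\ge|w_i(\rho)|r^{1-N}$ on $(0,\rho)$, so
that $u_i\to-\infty$ at $0$.

Below, $c$ and $C$ denote positive constants which may change from line to line.

\section{Upper estimates in the radial case}\label{est}

\begin{lemma}\label{bound}
Every supersolution of (\ref{W}) on $[\frac R2,\frac{3R}2]$, of any sign, satisfies
\[
|w_i(R)|\le C(N,p,q)\,R^{\alpha_i},\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
By (\ref{scal}) we may take $R=1$. For $0\le h\le\frac12$, put
\[
G_i(h)=|w_i(1)|+w_i(1+h)-w_i(1-h).
\]
Since $w_i$ is nondecreasing, $|w_i(1)|\le G_i(h)\le3\max_\pm|w_i(1\pm h)|$. As
$G_i'(h)=w_i'(1+h)+w_i'(1-h)$, it follows that
\[
G_1'\ge cG_2^p,\qquad G_2'\ge cG_1^q.
\]
Define $m$ by $\frac1m=\frac1{p+1}+\frac1{q+1}$; the condition $pq>1$ means $m>1$.
The product $P=G_1G_2$ satisfies $P\le(G_1^{q+1}+G_2^{p+1})^{1/m}$, and so
\[
P'\ge c\,(G_1^{q+1}+G_2^{p+1})\ge cP^m.
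\]
If $P(\frac14)>0$, integration over $[\frac14,\frac12]$ gives
$P(\frac14)^{1-m}\ge c(m-1)/4$. Thus $P(\frac14)\le C$ in any case. On the other
hand $G_1\ge|w_1(1)|$, whence $G_2(\frac14)\ge\frac c4|w_1(1)|^q$. Therefore
$|w_1(1)|^{q+1}\le C$. In the same way $|w_2(1)|^{p+1}\le C$.
\end{proof}

Nonnegative supersolutions also obey a lower bound. Integrating the second
inequality over $[\frac r2,r]$ gives $w_2(r)\ge cr^{b_2}w_1(\frac r2)^q$, and then
the first one gives
\begin{equation}\label{low}
rw_1'(r)\ge c\,r^{b_1+pb_2}\,w_1(r/2)^{pq},\qquad\text{where }\
b_1+pb_2=(N-1)p\,(q_2-q).
\end{equation}

\begin{lemma}\label{none}
If $q\le q_2$, the only nonnegative supersolution of (\ref{W}) on $(0,\infty)$ is
$(0,0)$.
\end{lemma}

\begin{proof}
Since $\alpha_1\le0$, Lemma \ref{bound} shows that $w_1$ is bounded at infinity. If
$w_1\not\equiv0$, then (\ref{low}) gives $rw_1'\ge c$ for large $r$, a
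contradiction. So $w_1\equiv0$, and the first inequality gives $w_2\equiv0$.
\end{proof}

\section{Global solutions of the first order system}\label{aut}

In this section $q>q_2$, so that $0<\alpha_1\le\alpha_2$. We write the nonnegative
solutions of (\ref{W}) as
\[
w_1=a_1r^{\alpha_1}X(t),\qquad w_2=a_2r^{\alpha_2}Y(t),\qquad t=\ln r.
\]
By (\ref{rel}) and the identities $a_2^p=\alpha_1a_1$, $a_1^q=\alpha_2a_2$, the
system becomes
\begin{equation}\label{XY}
X_t=\alpha_1(Y^p-X),\qquad Y_t=\alpha_2(X^q-Y),
\end{equation}
and the scaling (\ref{scal}) becomes translation in $t$. The stationary points are
$(0,0)$ and $(1,1)$. We call a solution \emph{complete} if it is nonnegative and
defined on $\mathbb R$. By Lemma \ref{bound}, complete solutions are bounded.

\subsection{Existence and uniqueness}

\begin{proposition}\label{orbit}
Up to translation, (\ref{XY}) has exactly one nonconstant complete solution. Both
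its components decrease strictly from $1$ to $0$.
\end{proposition}

\begin{proof}
(i) \emph{Invariant rectangles.} For $0<\theta<1$, let
$K_\theta=[0,\theta^{p+1}]\times[0,\theta^{q+1}]$. On its right side
$X_t\le\alpha_1(\theta^{pq+p}-\theta^{p+1})<0$, and likewise $Y_t<0$ on its upper
side. So a nonnegative solution cannot leave $K_\theta$ as $t$ increases. In
particular, a complete solution tending to $(0,0)$ as $t\to-\infty$ stays in every
$K_\theta$, and is identically zero.\medskip

(ii) \emph{Two complete solutions which agree in one component at one time $t_0$
are equal.} Let $(w_1,w_2)$ and $(v_1,v_2)$ be the corresponding solutions of
(\ref{W}), and put $D=(w_1-v_1)(w_2-v_2)$. Then
\begin{equation}\label{D}
rD'=r^{b_1}(w_2^p-v_2^p)(w_2-v_2)+r^{b_2}(w_1^q-v_1^q)(w_1-v_1)\ge0.
\end{equation}
Now $D=O(r^{\alpha_1+\alpha_2})$ tends to $0$ as $r\to0$, and $D(e^{t_0})=0$. Hence
both terms in (\ref{D}) vanish on $(0,e^{t_0}]$, and the solutions agree for
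$t\le t_0$.

Comparing with the zero solution and using (i), we see that a complete solution
is either identically zero, or has both components positive everywhere. The vector
field is smooth in the open quadrant, so the two solutions also agree for
$t\ge t_0$.\medskip

(iii) \emph{Monotonicity and uniqueness.} Let $(X,Y)$ be complete and nonconstant.
Suppose that $X$ takes some value twice. By (ii), applied to the solution and a
translate, the solution is periodic. For any $\tau$, the function
$X(\cdot+\tau)-X$ then has mean zero, so it vanishes somewhere. By (ii) again,
every $\tau$ is a period, which is absurd.

Thus $X$ is strictly monotone, and so is $Y$ for the same reason. Being bounded,
the solution has distinct limits at $-\infty$ and $+\infty$, and these are
stationary points. By (i) it goes from $(1,1)$ to $(0,0)$. After a translation
$X(0)=\frac12$, and (ii) gives uniqueness.\medskip

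(iv) \emph{Existence.} For $n\ge1$ and $0<\theta\le1$, start at time $-n$ from the
point $(\theta^{p+1},\theta^{q+1})$. If $\theta=1$ the solution is constant. If
$\theta<1$ it stays positive, because $X_t\ge-\alpha_1X$ and $Y_t\ge-\alpha_2Y$,
and it stays in $K_\theta$; so it exists on $[-n,\infty)$. The value $X(0)$ is
continuous in $\theta$, is at most $\theta^{p+1}$, and equals $1$ for $\theta=1$.
Hence some $\theta=\theta_n$ gives $X(0)=\frac12$. These solutions and their
derivatives are bounded independently of $n$. By Ascoli's theorem, a subsequence
converges locally uniformly to a complete solution with $X(0)=\frac12$, which
cannot be constant.
\end{proof}

\subsection{Behaviour near $\infty$}

\begin{lemma}\label{mass}
For the solution of Proposition \ref{orbit}, $w_1$ has a finite positive limit as
$r\to\infty$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $\frac1p<\kappa<\min(1,q)$, and put $H=YX^{-\kappa}$. Since
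$X_t\ge-\alpha_1X$ and $X^{q-\kappa}\le1$,
\[
H_t\le\alpha_2-(\alpha_2-\kappa\alpha_1)H.
\]
As $\alpha_2>\kappa\alpha_1$, the function $H$ is bounded for $t\ge0$. Therefore
\[
0\le\frac{X_t}X+\alpha_1=\alpha_1\frac{Y^p}X\le CX^{p\kappa-1}
\qquad\text{for }t\ge0.
\]
The last term tends to $0$, so $X_t/X\to-\alpha_1$ and $X$ decays exponentially.
That term is then integrable on $(0,\infty)$, and so is
$\frac d{dt}\ln w_1(e^t)=X_t/X+\alpha_1$.
\end{proof}

\section{The nonnegative radial solutions of system (\ref{sys})}\label{rad}

\subsection{Local solutions with Dirac masses}

\begin{proof}[Proof of Theorem \ref{main} (1)]
For a nonnegative radial solution in $B_{r_0}\setminus\{0\}$, each $w_i$ is
nonnegative and nondecreasing, so it has a finite limit $m_i\ge0$ at $0$. Thus
$u_i=O(r^{2-N})$. Also $w_i'$ is integrable near $0$, which means that the
right-hand sides of (\ref{sys}) are locally integrable in $B_{r_0}$. Green's
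formula outside $B_\varepsilon$, with $\varepsilon\to0$, gives (\ref{dirac}) with
$C_i=|S^{N-1}|m_i$. It remains to decide which pairs $(m_1,m_2)$ occur.

If $m_2>0$, then $w_1'\ge m_2^pr^{b_1-1}$, and integrability requires $b_1>0$, that
is $p<\frac N{N-1}$. If $m_1>0$, then (\ref{low}) likewise requires $b_1+pb_2>0$,
that is $q<q_2$. So the conditions are necessary.

Conversely, since $b_1\le b_2$, either condition implies $b_1+pb_2>0$ and $b_2>0$.
On nonnegative pairs, consider the order preserving map
\[
\mathcal T(w_1,w_2)=\Big(m_1+\int_0^rs^{b_1-1}w_2^p\,ds,\
m_2+\int_0^rs^{b_2-1}w_1^q\,ds\Big).
\]
Let $W_1=m_1+1$ and $W_2=m_2+W_1^qr^{b_2}/b_2$. In both cases of the theorem
$s^{b_1-1}W_2^p$ is integrable at $0$. Choose $r_0$ so that its integral over
$(0,r_0)$ is at most $1$. Then $\mathcal T(W_1,W_2)\le(W_1,W_2)$ on $(0,r_0)$. The
iterates $\mathcal T^n(0,0)$ are nondecreasing and stay below $(W_1,W_2)$. By
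monotone convergence, their limit is a fixed point, hence a solution of (\ref{W})
with $w_i(0)=m_i$. We take $u_i(r)=\int_r^{r_0}s^{1-N}w_i\,ds$.
\end{proof}

\subsection{Global solutions}

\begin{proof}[Proof of Theorem \ref{main} (2)]
A nonnegative global radial solution has $w_i\ge0$. So $u_i$ is nonincreasing and
\begin{equation}\label{int}
u_i(r)=u_i(\infty)+\int_r^\infty s^{1-N}w_i(s)\,ds,\qquad i=1,2.
\end{equation}
Conversely, a nonnegative solution of (\ref{W}) on $(0,\infty)$ yields such a pair
whenever both integrals converge. For a nonconstant pair, Lemma \ref{none} forces
$q>q_2$, and Proposition \ref{orbit} leaves two possibilities.

$\bullet$ $(X,Y)\equiv(1,1)$. The integrands are $a_is^{-\lambda_i}$. Both
integrals converge exactly when $\lambda_2>1$, that is $q<q_3$, and they give
$(u_1^*,u_2^*)$.

$\bullet$ $(X,Y)$ goes from $(1,1)$ to $(0,0)$. By Lemma \ref{mass},
$w_1\to k\in(0,\infty)$ at infinity. The scaling (\ref{scal}) multiplies $k$ by
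$\ell^{-\alpha_1}$, so each $k>0$ occurs exactly once. Since
$w_2'\sim k^qr^{b_2-1}$, we have
\[
w_2\sim\frac{k^q}{b_2}r^{b_2}\ \text{ if }b_2>0,\qquad
w_2\sim k^q\ln r\ \text{ if }b_2=0,\qquad
w_2\to k'\in(0,\infty)\ \text{ if }b_2<0.
\]
The first integral in (\ref{int}) always converges. The second converges exactly
when $b_2<N-2$, that is $q>\frac2{N-1}$. We then obtain (\ref{infty}), with
$c_1=k/(N-2)$. As $r\to0$ we have $u_i'\sim-a_ir^{-\lambda_i}$, and integration
gives (\ref{zero}).

Finally, both ranges named in the theorem satisfy (\ref{range}), by (\ref{equiv}).
If $q_2<q<q_3$, then $(N-1)q>q\lambda_1=\lambda_2+1>2$. If $q>q_4$, then
$\lambda_1<1$, so $\alpha_1>0$, and $q>1\ge\frac2{N-1}$.
\end{proof}

\begin{remark}
For $q_3<q<q_4$, the proof of \cite[Theorem 5.12]{BG} rejects the second family
because $u_2^*$ is negative. However, under (\ref{range}) the component $u_2$ is
bounded, so that adding a constant makes it positive. These solutions have one
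unbounded component and one cusp.
\end{remark}

\section{Nonradial case: Liouville theorem and upper estimates}\label{nonrad}

\begin{proof}[Proof of Theorem \ref{second}]
Put $w_i=-r^{N-1}\overline{u_i}'$. Since $p,q\ge1$, Jensen's inequality gives
\begin{equation}\label{jen}
w_1'\ge r^{N-1}\overline{|\nabla u_2|^p}\ge r^{N-1}|\overline{u_2}'|^p,\qquad
w_2'\ge r^{N-1}\overline{|\nabla u_1|^q}\ge r^{N-1}|\overline{u_1}'|^q.
\end{equation}
Thus $(w_1,w_2)$ is a supersolution of (\ref{W}).

(i) Here $w_i(0)=0$, so $w_i\ge0$. By Lemma \ref{none}, $w_1\equiv w_2\equiv0$.
Then (\ref{jen}) shows that both gradients vanish.

(ii) Lemma \ref{bound} gives $|\overline{u_i}'(r)|\le Cr^{-\lambda_i}$ for
$r\le r_0/2$ (resp.\ $r\ge3r_0$). We integrate from $r_0/2$ (resp.\ $3r_0$) to $r$.

(iii) The function $|u_i|=-u_i$ is subharmonic. With $r=|x|$, the mean value
inequality on the ball of centre $x$ and radius $r/2$, followed by (ii), gives
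\[
|u_i(x)|\le\frac1{|B_{r/2}|}\int_{r/2<|y|<3r/2}|u_i|\,dy
\le3^N\max_{[r/2,\,3r/2]}|\overline{u_i}|\le C\Phi_i(r).\qedhere
\]
\end{proof}

\section{Extensions}\label{ext}

(1) Suppose that $p\ge\frac N{N-1}$ and $q<q_1$, that is $b_1\le0<b_2+qb_1$. The
second equation can still carry a Dirac mass if $u_1$ is allowed to be negative.
Given $m_2>0$, apply the iteration of Section \ref{rad} to
\[
v=\int_r^{r_0}s^{b_1-1}w_2^p\,ds,\qquad w_2=m_2+\int_0^rs^{b_2-1}v^q\,ds.
\]
Take $W_2=m_2+1$ and $V=W_2^p\int_r^1s^{b_1-1}ds$. Since $s^{b_2-1}V^q$ is
integrable at $0$, the pair $(V,W_2)$ bounds the iterates when $r_0\le1$ is small
enough. With $w_1=-v$ and $u_i=\int_r^{r_0}s^{1-N}w_i\,ds$, we get a solution of
(\ref{sys}) in $B_{r_0}\setminus\{0\}$ such that $u_1<0<u_2$. It satisfies the
second equation of (\ref{dirac}) with $C_2=|S^{N-1}|m_2$. The first equation holds
only away from $0$, because $|\nabla u_2|^p$ is not integrable near $0$.\medskip

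(2) The proof of Lemma \ref{bound} works for arbitrary real $b_1,b_2$, with
$\alpha_1,\alpha_2$ defined by (\ref{rel}). That of Proposition \ref{orbit} needs
only $p,q>0$, $pq>1$ and $\alpha_1,\alpha_2>0$. Under these conditions on the
reduced exponents, both apply to the weighted and quasilinear radial systems of
\cite[Section 7]{BG}, which also take the form (\ref{W}).

\end{document}
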